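\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Semi-Dirichlet forms and semilinear parabolic equations with measure data without the dual Markov property}
\author{Claude}
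\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klimsiak proved that a semilinear parabolic equation with a monotone nonlinearity, bounded smooth measure data and an operator given by a time dependent semi-Dirichlet form has a unique solution in the sense of duality, provided a shift of the form has the dual Markov property. We replace this hypothesis by a necessary and sufficient one: the least co-excessive majorant $\rho$ of the constant $1$ is bounded. For arbitrary forms we prove integrability and energy estimates for data integrating $\rho$, and show that this weight is optimal. For diffusion and jump operators we find the exact condition on the rearrangement of the non-symmetric part which forces $\rho$ to be bounded. In particular, for fractional Laplacians of variable order the assumption that the order is of class $C^2_b$ is removed.
\end{abstract}

\noindent{\small{\em Key words:} Semi-Dirichlet form, dual Markov property, Feynman-Kac functional, semilinear parabolic equation, measure data.}

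\section{Introduction}

Let $\{B^{(t)}\}$ be regular semi-Dirichlet forms on $L^2(E;m)$ sharing a domain $F$, and let $L_t$ be the operator of $B^{(t)}$. On $Q=(0,T]\times E$ we consider the problem
\begin{equation}\label{eq:main}
-\frac{\partial u}{\partial t}-L_tu=f(t,x,u)+\mu,\qquad u(T)=\varphi.
\end{equation}
Here $\mu$ is a smooth measure, and $f$ is continuous and, up to a linear term, nonincreasing in $u$. We write $f_u=f(\cdot,u)$ and collect the data in the measure $\lambda=\mu+\delta_T\otimes\varphi\cdot m$.

Klimsiak \cite{K} proved two existence theorems for (\ref{eq:main}). The first gives a solution of the nonlinear Feynman-Kac formula whenever the data have finite potentials. It does not say that bounded measures are admissible, or that $u$ and $f_u$ are integrable. The second \cite[Theorem 5.11, Corollary 5.10]{K} concerns bounded $\lambda$ and integrable $f(\cdot,0)$. It gives a unique solution in the sense of Stampacchia's duality \cite{St}, with $f_u\in L^1(Q)$ and with truncations $T_k(u)=(-k)\vee(u\wedge k)$ in $L^2(0,T;F)$. It assumes that the form, shifted by some $\gamma\ge0$, has the dual Markov property, that is, becomes a Dirichlet form. For a diffusion with drift $b$ this is a one-sided bound on $\operatorname{div}b$. For the fractional Laplacian of order $\alpha(x)$ it is checked in \cite{K} when $\alpha\in C^2_b$. The later work on renormalized solutions \cite{KR2}, and its use in the obstacle problem \cite{K2}, also rest on the dual Markov property.

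In the first part of the paper we determine when the second theorem holds. Let $\rho$ be the least co-excessive function on $Q$ which dominates $1$. Our main result, Theorem \ref{th:main}, says that (\ref{eq:main}) is solvable in the sense of duality for all bounded smooth data and all admissible $f$ if and only if
\begin{equation}\label{eq:kappa}
\kappa:=\|\rho\|_{L^\infty(Q)}<\infty,
\end{equation}
and that uniqueness and the energy estimates then hold too. The hypothesis of \cite{K} implies $\rho\le e^{\gamma t}$. The theorem comes from two results valid for every semi-Dirichlet form. The first is that the integrability and energy estimates hold with the total variation of $\lambda$ replaced by $\int\rho\,d|\lambda|$ (Theorem \ref{th:weighted}). The second is the identity
\begin{equation}\label{eq:intro}
\sup_f\int_Q|f_u|\,dt\,dm=\int_Q\rho\,d\lambda,\qquad\lambda\ge0,
\end{equation}
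where $f$ runs through the admissible nonincreasing nonlinearities vanishing at $u=0$. When the supremum is infinite, it is attained (Theorem \ref{th:optimal}).

Solutions by duality are defined in \cite{K} under a weaker condition, called $(\Delta)$, which is also used for elliptic equations in \cite{KR3}. We show that $(\Delta)$ is exactly what the linear problem requires (Proposition \ref{pr:delta}), and that it is not sufficient for the semilinear one (Example \ref{ex:chain}).

In the second part we verify (\ref{eq:kappa}). A general criterion is given in Theorem \ref{th:criterion}. We apply it to operators on open subsets of $\BR^d$ with a diffusion part, a drift $b$ and a jump kernel $J$, all merely measurable in time and space. Let $J_s,J_a$ be the symmetric and antisymmetric parts of $J$, and put
\begin{equation}\label{eq:N}
N(t,x)=\Big(|b(t,x)|^2+\int_{\BR^d}\frac{J_a(t,x,y)^2}{J_s(t,x,y)}\,dy\Big)^{1/2}\qquad(0/0=0).
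\end{equation}
Suppose that $F\subset L^{2p/(p-2)}$ for some $p>2$, and that the decreasing rearrangements of $N(t,\cdot)$ are bounded on $(0,1]$ by a nonincreasing $\theta\in L^p(0,1)$. Then (\ref{eq:kappa}) holds if
\begin{equation}\label{eq:lorentz}
\int_0^1s^{1/p}\,\theta(s)\,\frac{ds}{s}<\infty
\end{equation}
(Theorem \ref{th:concrete}). Conversely, let $0<\sigma\le2$, $\sigma<d$ and $p=2d/\sigma$. For every $\theta$ violating (\ref{eq:lorentz}) there is a perturbation of $-(-\Delta)^{\sigma/2}$ in this class for which existence fails (Theorem \ref{th:sharp}). For variable order, the Schilling-Wang condition \cite{SW}, which is used in \cite{K} to construct the form, is by itself sufficient (Example \ref{ex:variable}).

Several of our tools come from earlier work. The $L^1$ estimate of the absorption term goes back to Brezis and Strauss \cite{BS}, and its version for Dirichlet forms is in \cite{KR1}. We construct $\rho$ by the penalization method for parabolic obstacle problems \cite{MP,P}. Co-excessive weights are a standard device for semi-Dirichlet forms \cite{O}, and weighted classes of measures appear in \cite{K2}. Our energy estimate uses a resolvent version of the decomposition of $T_k(u)$ in \cite{KR2}. Theorem \ref{th:criterion} is proved by an iteration of De Giorgi-Stampacchia type. For second order elliptic operators, the Lorentz space $L^{d,1}$ is known to be the borderline for Green function bounds \cite{KS,Sa}. For adjoint nonlocal equations of fixed order $\sigma$, local bounds were proved by Kassmann and Weidner \cite{KW} under a subcritical assumption of the type $N\in L^q$, $q>2d/\sigma$. To our knowledge the characterization (\ref{eq:kappa}), the identity (\ref{eq:intro}) and the threshold (\ref{eq:lorentz}) for jump forms are new.

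As in \cite{K}, all measures are smooth, and we take from that paper the existence of the Feynman-Kac solution. For an individual signed datum we prove only that $\int\rho\,d|\lambda|<\infty$ is sufficient.

\section{Preliminaries}\label{sec:pre}

The setting is that of \cite{K}, whose statements we number as in the arXiv text. The space $E$ is locally compact, separable and metric, $m$ is a Radon measure with full support, and $H=L^2(E;m)$. The Hilbert space $F$ is densely and continuously embedded in $H$. The forms $B^{(t)}$, $t\in\BR$, are regular, have domain $F$, are measurable in $t$, and satisfy
\begin{equation}\label{eq:coercive}
\|w\|_F^2\le B^{(t)}(w,w)+c_0\|w\|_H^2,\qquad |B^{(t)}(v,w)|\le c_1\|v\|_F\|w\|_F
\end{equation}
with $c_0,c_1\ge0$. They have the Markov property: for $v\in F$ and $k\ge0$,
\begin{equation}\label{eq:markov}
v\wedge k\in F,\qquad B^{(t)}(v\wedge k,(v-k)^+)\ge0.
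\end{equation}
The dual Markov property is (\ref{eq:markov}) with the two arguments interchanged. We do not assume it.

Put $m_1=dt\otimes m$, $\HH=L^2(Q;m_1)$, $\FF=L^2(0,T;F)$ and $\BB(v,w)=\int_0^TB^{(t)}(v(t),w(t))\,dt$. We write $\HH^+$ for the nonnegative elements of $\HH$, and $(g,\eta)=\int_Qg\eta\,dm_1$. The space $\WW=\{v\in\FF:v'\in\FF'\}$, where $v'=\partial v/\partial t$, is contained in $C([0,T];H)$. By (\ref{eq:coercive}) and (\ref{eq:markov}), $\|(v-k)^+\|_F\le C\|v\|_F$. Mollification in time therefore gives the usual chain rule
\begin{equation}\label{eq:chain}
\frac{d}{dt}\|(v-k)^+\|_H^2=2\langle v',(v-k)^+\rangle,\qquad v\in\WW,\ k\ge0.
\end{equation}

For $\beta\ge0$ and $g\in\HH$, let $v=G_\beta g$ and $\hat v=\hat G_\beta g$ be the unique elements of $\WW$ such that $v(T)=\hat v(0)=0$ and, for $w\in F$ and a.e.\ $t$,
\[
-\langle v',w\rangle+B^{(t)}(v,w)=(g-\beta v,w)_H,\qquad
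\langle\hat v',w\rangle+B^{(t)}(w,\hat v)=(g-\beta\hat v,w)_H .
\]
We set
\[
G=G_0,\quad\hat G=\hat G_0,\quad S_\beta=\beta G_\beta,\quad\hat S_\beta=\beta\hat G_\beta,\quad\LL_\beta=\beta(I-S_\beta).
\]
The following facts are standard (see \cite[Chapter 6]{O}, \cite[Section 3.3]{K}). The operators $G_\beta$ and $\hat G_\beta$ are adjoint, preserve positivity and satisfy the resolvent equation. Their norms are at most $(\beta-c_0)^{-1}$ for $\beta>c_0$. Both $S_\beta$ and $\hat S_\beta$ tend strongly to $I$ as $\beta\to\infty$. We extend these operators to nonnegative measurable functions by monotone limits, and then by linearity. Property (\ref{eq:markov}) gives $S_\beta1\le1$. Directly from the definition,
\begin{equation}\label{eq:shift}
\hat G_\beta(e^{\gamma t}g)=e^{\gamma t}\hat G_{\beta+\gamma}g,\qquad\gamma\ge0.
\end{equation}

Exceptional sets, quasi-continuity and smooth measures refer to the parabolic capacity of $\{B^{(t)}\}$, as in \cite[Section 2]{K}, and ``q.e.'' means outside an exceptional set. We denote by $\MM_{0,b}$ the bounded signed smooth measures on $Q$. Identifying $g$ with $g\cdot m_1$, we have $L^1(Q)\subset\MM_{0,b}$. Also $\delta_T\otimes\varphi\cdot m\in\MM_{0,b}$ for $\varphi\in L^1(E;m)$.

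Let $(\mathbf X,P_z)$ be the associated space-time Hunt process. Let $\zeta_T$ be the minimum of its lifetime and the moment at which its time coordinate reaches $T$. For a smooth measure $\nu\ge0$ on $Q$ with additive functional $A^\nu$ put
\[
R_\beta\nu(z)=E_z\int_{(0,\zeta_T]}e^{-\beta r}\,dA^\nu_r,\qquad R=R_0 .
\]
For a Borel function $g\ge0$, the function $Rg(z)=E_z\int_0^{\zeta_T}g(\mathbf X_r)\,dr$ is a version of $Gg$. We use three facts from \cite[Chapter 6]{O} and \cite[Sections 2--4]{K}.
\begin{enumerate}
\item[(P1)] Each $v\in\WW$ has a quasi-continuous version on $Q$, equal to the trace $v(T)$ on $\{T\}\times E$. We always take this version. An a.e.\ inequality between two such functions, or between one of them and a constant, holds q.e.
\item[(P2)] $(R_\beta\nu,\eta)=\int_Q\hat G_\beta\eta\,d\nu$ for smooth $\nu\ge0$, $\eta\in\HH^+$ and $\beta\ge0$.
\item[(P3)] If $R\nu$ or $Rg$ is finite a.e., then it is finite q.e.
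\end{enumerate}
Let $\RR$ be the class of signed smooth measures $\lambda$ with $R|\lambda|<\infty$ a.e. For $\lambda=\mu+\delta_T\otimes\varphi\cdot m$, the function $R\lambda$ agrees on $(0,T)\times E$ with the Feynman-Kac functional of $(\mu,\varphi)$ studied in \cite{K}. By (P2) and the resolvent equation, $R\nu=R_\beta\nu+S_\beta R\nu$ a.e.\ for $\nu\ge0$. Hence
\begin{equation}\label{eq:yosida}
\LL_\beta R\lambda=\beta R_\beta\lambda,\qquad\LL_\beta Gg=S_\beta g
\end{equation}
whenever $\lambda\in\RR$ and $G|g|<\infty$. Relations between functions are understood a.e.\ unless we say otherwise.

\section{Feynman-Kac functionals}

In this section we construct the weight and prove two estimates for potentials. No assumption is made beyond those of Section \ref{sec:pre}.

\subsection{The least co-excessive weight}

\begin{lemma}\label{lm:basic}
Let $\eta\in\HH^+$ and $h=\hat G\eta$.
\begin{enumerate}[\rm(i)]
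\item $\beta(h-\hat S_\beta h)=\hat S_\beta\eta\ge0$.
\item If $0\le\vartheta\in L^1(0,T)$ and $\Theta(t)=\int_0^t\vartheta$, then $\hat G(\vartheta h)\le\Theta h$.
\item If $U=Gg+R\nu$ with $g\ge0$ and smooth $\nu\ge0$, then $G^jU\le T^jU/j!$ for $j\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the resolvent equation. For bounded $\vartheta$ we have $\Theta h=\hat G(\vartheta h+\Theta\eta)$, and (ii) follows by monotone convergence. Iterating (ii) gives $\hat G^jh\le t^jh/j!$. By (P1) and (P2),
\[
(G^jU,\eta)=(g,\hat G^jh)+\int_Q\hat G^jh\,d\nu\le\frac{T^j}{j!}(U,\eta).
\]
Since $\eta$ is arbitrary, this is (iii).
\end{proof}

\begin{definition}
A \emph{gauge} is a Borel function $\chi:Q\to(0,\infty)$ such that $S_\beta\chi\le\chi$ for all $\beta>0$.
\end{definition}

The main example is $\chi=1$. Given a gauge, choose Borel sets $K_n\uparrow Q$ with $\chi_n:=\chi\one_{K_n}\in\HH$.

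\begin{proposition}\label{pr:weight}
For each $n\ge1$ there is a unique $\rho_n\in\WW$ such that
\begin{equation}\label{eq:penal}
\rho_n=\hat G\eta_n,\qquad\eta_n=n(\chi_n-\rho_n)^+ .
\end{equation}
The sequence $\{\rho_n\}$ increases q.e. Its limit $\rho:Q\to[0,\infty]$ is, up to null sets, the least function satisfying
\begin{equation}\label{eq:super}
\rho\ge\chi,\qquad\hat S_\beta\rho\le\rho\quad\text{for all }\beta>0.
\end{equation}
Moreover,
\begin{equation}\label{eq:time}
\hat G(\vartheta\rho)\le\|\vartheta\|_{L^1}\,\rho,\qquad0\le\vartheta\in L^1(0,T).
\end{equation}
\end{proposition}
\begin{proof}
Equation (\ref{eq:penal}) says that $\rho_n$ is a fixed point of the increasing map $\Psi_n(v)=\hat S_n(\chi_n\vee v)$. Fix $\gamma>c_0$. By (\ref{eq:shift}), $\Psi_n$ is Lipschitz for the norm $\|e^{-\gamma t}v\|_{\HH}$ with constant $n/(n+\gamma-c_0)<1$. So it has a unique fixed point, and its iterates converge to that point. Next,
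\[
\rho_n=\hat G_{n+1}\big((n+1)\rho_n+n(\chi_n-\rho_n)^+\big)\le\Psi_{n+1}(\rho_n).
\]
Iterating $\Psi_{n+1}$ gives $\rho_n\le\rho_{n+1}$ a.e., hence q.e.

For $n\ge j$ we have $\rho\ge\hat S_n\chi_j$. Letting $n\to\infty$ and then $j\to\infty$ gives $\rho\ge\chi$. The second inequality in (\ref{eq:super}), and (\ref{eq:time}), follow from Lemma \ref{lm:basic} by monotone convergence. Finally, if $h$ satisfies (\ref{eq:super}) and $0\le v\le h$, then $\Psi_n(v)\le h$. Starting the iteration at $0$ we get $\rho_n\le h$.
\end{proof}

We call $\rho$, defined q.e.\ as this limit, the \emph{weight of $\chi$}. We put $\|\lambda\|_\rho=\int_Q\rho\,d|\lambda|$, and denote by $\MM_\rho$ the set of signed smooth measures with $\|\lambda\|_\rho<\infty$. We use the convention $0\cdot\infty=0$.

\begin{remark}\label{rm:weight}
(a) Under the dual Markov hypothesis of \cite{K} one has $\beta\hat G_{\beta+\gamma}1\le1$ for all $\beta>0$ \cite[Remark 3.7]{K}. By (\ref{eq:shift}), $e^{\gamma t}$ then satisfies (\ref{eq:super}) with $\chi=1$. So the weight of $1$ is at most $e^{\gamma t}$.

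(b) Every family $\{B^{(t)}\}$ has gauges with finite weight. Indeed, if $\psi\in\HH$ is strictly positive, then $\chi=G\psi$ is a gauge. Since $\eta_n=0$ where $\rho_n\ge\chi$, we have $(\eta_n,\rho_n)\le(\eta_n,G\psi)=(\rho_n,\psi)$. Testing (\ref{eq:penal}) with $\rho_n$ and using Gronwall's lemma gives $\|\rho_n(t)\|_H^2\le2e^{2c_0T}(\rho_n,\psi)$. Hence $\rho\in\HH$.
\end{remark}

\subsection{Kato's inequality and energy estimates}

We set $\sgn0=0$. The next lemma is a form of Kato's inequality.

\begin{lemma}\label{lm:kato}
Let $\lambda\in\RR$, $G|g|<\infty$ and $u=Gg+R\lambda$. Then $|u|\le G(g\sgn u)+R|\lambda|$.
\end{lemma}
\begin{proof}
Put $U=G|g|+R|\lambda|$. Take $\eta\in\HH^+$ with $(U,\eta)<\infty$, and let $h=\hat G\eta$. Then $(|g|,h)+\int h\,d|\lambda|=(U,\eta)$ and $(|u|,h)\le(GU,\eta)\le T(U,\eta)$. Since $S_\beta|u|\ge|S_\beta u|$, it follows from (\ref{eq:yosida}) that
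\[
\LL_\beta|u|\le\sgn(u)\,\LL_\beta u\le\sgn(u)\,S_\beta g+\beta R_\beta|\lambda| .
\]
Integrate this against $h$. By Lemma \ref{lm:basic}(i), (P1) and (P2),
\[
(|u|,\hat S_\beta\eta)\le(\sgn(u)S_\beta g,h)+\int_Qh\,d|\lambda| .
\]
The operators $S_\beta$ are contractions of $L^1(h\cdot m_1)$, and $\HH$ maps continuously onto a dense subspace of it. Hence $S_\beta g\to g$ in $L^1(h\cdot m_1)$. Along a sequence $\beta\to\infty$ we also have $\hat S_\beta\eta\to\eta$ a.e. Fatou's lemma gives
\[
(|u|,\eta)\le(G(g\sgn u)+R|\lambda|,\eta).
\]
This proves the lemma, because $U<\infty$ a.e.
\end{proof}

\begin{theorem}\label{th:energy}
Let $\chi$ be a gauge with weight $\rho$, and let $\nu\in\MM_\rho$. Then $\nu\in\RR$ and
\begin{equation}\label{eq:slice}
\esssup_{0<t<T}\int_E(R|\nu|)(t)\,\rho(t)\,dm\le\|\nu\|_\rho .
\end{equation}
For each $k>0$ the function $v=T_{k\chi}(R\nu)$ belongs to $\FF$, and $\BB(v,v)\le k\|\nu\|_\rho$.
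\end{theorem}
\begin{proof}
For bounded $\vartheta=\vartheta(t)\ge0$, Lemma \ref{lm:basic}(ii) gives
\[
(R|\nu|,\vartheta\rho_n)=\int_Q\hat G(\vartheta\rho_n)\,d|\nu|\le\|\vartheta\|_{L^1}\|\nu\|_\rho .
\]
Letting $n\to\infty$ yields (\ref{eq:slice}). As $\rho>0$, it follows that $\nu\in\RR$.

Put $u=R\nu$ and $g=\LL_\beta u=\beta R_\beta\nu$. We have $(|g|,\rho_n)\le\int\hat S_\beta\rho_n\,d|\nu|\le\|\nu\|_\rho$, so $\|g\|_\rho\le\|\nu\|_\rho$. By (\ref{eq:super}), $S_\beta$ is a contraction for $\|\cdot\|_\rho$. Therefore
\begin{equation}\label{eq:positive}
(\LL_\beta w,\rho)\ge0\qquad\text{if }w\ge0,\ \|w\|_\rho<\infty .
\end{equation}
Define
\[
p_\pm=(\pm u-k\chi)^+,\qquad d_\pm=\pm\one_{\{\pm u>k\chi\}}\,g-\LL_\beta p_\pm .
\]
On $\{u>k\chi\}$ we have $d_+=\beta(k\chi-S_\beta(u\wedge k\chi))\ge0$, because $\chi$ is a gauge. Elsewhere $d_+=\beta S_\beta p_+\ge0$. In the same way $d_-\ge0$. By (\ref{eq:slice}) we may apply (\ref{eq:positive}) to $p_\pm$, which gives $\|d_\pm\|_\rho\le\|\one_{\{\pm u>k\chi\}}g\|_\rho$. Since $v=u-p_++p_-$,
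\[
\LL_\beta v=\one_{\{|u|\le k\chi\}}\,g+d_+-d_- .
\]
Thus $\|\LL_\beta v\|_\rho\le\|g\|_\rho\le\|\nu\|_\rho$. From $|v|\le k\rho$ and $|v|\le|u|$ we conclude that $v\in\HH$ and $(\LL_\beta v,v)\le k\|\nu\|_\rho$.

Let $v_\beta=S_\beta v$. Testing the equation for $v_\beta$ with $v_\beta$ gives
\[
\tfrac12\|v_\beta(0)\|_H^2+\BB(v_\beta,v_\beta)=(\LL_\beta v,v_\beta)=(\LL_\beta v,v)-\beta\|v-v_\beta\|_{\HH}^2\le k\|\nu\|_\rho .
\]
As $v_\beta\to v$ in $\HH$, (\ref{eq:coercive}) shows that $v\in\FF$ and $v_\beta\to v$ weakly in $\FF$. The functional $\BB(w,w)+c_0\|w\|_{\HH}^2$ is the square of an equivalent Hilbert norm on $\FF$. Its weak lower semicontinuity completes the proof.
\end{proof}

\section{Linear equations with measure data}\label{sec:linear}

We use the duality condition of \cite{K} in the following form.
\begin{enumerate}
\item[$(\Delta)$] There is a strictly positive $\eta_*\in\HH$ such that $\hat G\eta_*$ is bounded.
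\end{enumerate}
In \cite{K} one asks for a sequence of functions $\eta\in\HH^+$, positive on the sets of a nest, with each $\hat G_\gamma\eta$ bounded for a fixed $\gamma\ge0$. The two forms are equivalent: $\hat G\eta\le e^{\gamma T}\hat G_\gamma\eta$ by (\ref{eq:shift}), and the sequence can be summed with small positive coefficients.

\begin{definition}
Assume $(\Delta)$ and let $\lambda\in\MM_{0,b}$. A measurable $u$ solves the linear problem with datum $\lambda$ \emph{in the sense of duality} if $u\eta\in L^1(Q)$ and $(u,\eta)=\int_Q\hat G\eta\,d\lambda$ for all $\eta\in\HH^+$ with $\hat G\eta$ bounded.
\end{definition}

By (P2), $(\Delta)$ implies that $\lambda\in\RR$ and that $R\lambda$ is such a solution. Testing with $0\le\eta\le\eta_*$ shows that it is the only one. These are \cite[Propositions 3.6, 4.1]{K}. We add the converse.

\begin{proposition}\label{pr:delta}
The conditions $(\Delta)$, $\MM_{0,b}\subset\RR$ and $L^1(Q)\subset\RR$ are equivalent.
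\end{proposition}
\begin{proof}
Assume $L^1(Q)\subset\RR$, and fix a probability $P$ on $Q$ equivalent to $m_1$. We claim that the convex set $\mathcal C=\{Gg:g\ge0,\ \|g\|_{L^1}\le1\}$ is bounded in probability. If not, there are $\varepsilon>0$ and $Gg_j\in\mathcal C$ with $P(Gg_j>4^j)\ge\varepsilon$. Then $g=\sum_{j\ge1}2^{-j}g_j$ is integrable and $P(Gg=\infty)\ge\varepsilon$, a contradiction.

A convex set of nonnegative random variables which is bounded in probability is bounded in $L^1$ of some equivalent probability \cite[Lemma 2.3]{BrS}. So there is $\eta_*>0$ with $(g,\hat G\eta_*)=(Gg,\eta_*)\le\|g\|_{L^1}$ for all $g\ge0$. Decreasing $\eta_*$, we may take it in $\HH$. This is $(\Delta)$.
\end{proof}

\section{Semilinear equations with measure data}

Let $f:Q\times\BR\to\BR$ be measurable. We recall the hypotheses of \cite{K}.
\begin{enumerate}
\item[(H1)] $f(z,\cdot)$ is continuous for each $z\in Q$.
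\item[(H2)] For some $\ell\ge0$, the function $y\mapsto f(z,y)-\ell y$ is nonincreasing for each $z\in Q$.
\item[(H3)] $f(\cdot,0)\in\RR$.
\item[(H4)] For each $y\in\BR$ and q.e.\ $z$, $\int_0^{\zeta_T}|f(\mathbf X_r,y)|\,dr<\infty$ $P_z$-a.s.
\end{enumerate}
Let $\mathcal A$ be the class of $f$ which satisfy (H1), (H4), (H2) with $\ell=0$, and $f(\cdot,0)=0$.

\subsection{General semi-Dirichlet forms}

\begin{definition}
A measurable function $u$ is a \emph{solution} of (\ref{eq:main}) with datum $\lambda$ if $\lambda\in\RR$, $G|f_u|<\infty$ and $u=Gf_u+R\lambda$ a.e.
\end{definition}

By \cite[Theorem 5.7]{K}, under (H1)--(H4) a solution exists for each $\lambda\in\RR$. It has $f_u\in\RR$ and satisfies the Feynman-Kac formula q.e. The next proposition shows that every solution in the above sense agrees with it a.e.

\begin{proposition}\label{pr:pointwise}
Assume {\rm(H2)}. Let $u_1,u_2$ be solutions with data $\lambda_1,\lambda_2$, and put $U=R|\lambda_1-\lambda_2|$. Then
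\[
|u_1-u_2|\le e^{\ell T}U,\qquad G|f_{u_1}-f_{u_2}|\le(2e^{\ell T}-1)U .
\]
\end{proposition}
\begin{proof}
Put $u=u_1-u_2$ and $g=f_{u_1}-f_{u_2}$. By (H2), $g\sgn u=\ell|u|-|g-\ell u|$. So Lemma \ref{lm:kato} gives
\begin{equation}\label{eq:gron}
|u|+G|g-\ell u|\le\ell G|u|+U .
\end{equation}
Since $|u|\le G|g|+U$, Lemma \ref{lm:basic}(iii) shows that $(\ell G)^j|u|$ is finite and tends to $0$. Iterating (\ref{eq:gron}) we get $|u|\le\sum_{j\ge0}(\ell G)^jU$, and hence $\ell G|u|\le(e^{\ell T}-1)U$. Insert this in (\ref{eq:gron}) and use $|g|\le|g-\ell u|+\ell|u|$.
\end{proof}

\begin{theorem}\label{th:weighted}
Let $\chi$ be a gauge with weight $\rho$. Assume {\rm(H1), (H2), (H4)}, and let $\lambda$ and $f(\cdot,0)$ belong to $\MM_\rho$. Then {\rm(\ref{eq:main})} has a unique solution $u$, and $T_{k\chi}(u)\in\FF$ for $k>0$. With $\Lambda=\|\lambda+f(\cdot,0)\|_\rho$,
\begin{gather*}
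\|f_u-f(\cdot,0)\|_\rho\le(2e^{\ell T}-1)\Lambda,\qquad
\esssup_{0<t<T}\int_E|u(t)|\rho(t)\,dm\le e^{\ell T}\Lambda,\\
\BB(T_{k\chi}(u),T_{k\chi}(u))\le2ke^{\ell T}\Lambda .
\end{gather*}
If $u_1,u_2$ are the solutions with data $\lambda_1,\lambda_2\in\MM_\rho$, the same estimates hold with $u$, $f_u-f(\cdot,0)$ and $\Lambda$ replaced by $u_1-u_2$, $f_{u_1}-f_{u_2}$ and $\|\lambda_1-\lambda_2\|_\rho$.
\end{theorem}
\begin{proof}
By Theorem \ref{th:energy}, $\MM_\rho\subset\RR$, so a unique solution exists. The function $0$ is the solution with datum $-f(\cdot,0)$. It is therefore enough to prove the estimates for $u_1-u_2$. Integrate the second inequality of Proposition \ref{pr:pointwise} against $\eta_n$. By (P2),
\[
(|f_{u_1}-f_{u_2}|,\rho_n)\le(2e^{\ell T}-1)\int_Q\rho_n\,d|\lambda_1-\lambda_2| ,
\]
and the first estimate follows as $n\to\infty$. The second follows from Proposition \ref{pr:pointwise} and (\ref{eq:slice}). For the third, apply Theorem \ref{th:energy} to $\nu=\lambda_1-\lambda_2+f_{u_1}-f_{u_2}$.
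\end{proof}

We now show that the weight cannot be improved, even for a single nonnegative datum.

\begin{theorem}\label{th:optimal}
Let $\chi$ be a gauge with weight $\rho$, and let $0\le\lambda\in\RR$. For $f\in\mathcal A$ let $u$ denote the solution with datum $\lambda$. Then
\begin{equation}\label{eq:optimal}
\sup_{f\in\mathcal A}\,(|f_u|,\chi)=\|\lambda\|_\rho .
\end{equation}
The supremum is unchanged if it is restricted to $f(z,y)=-V(z)y$ with bounded $V\ge0$. If $\|\lambda\|_\rho=\infty$, there is $f\in\mathcal A$ with $(|f_u|,\chi)=\infty$.
\end{theorem}
\begin{proof}
The inequality $\le$ follows from Theorem \ref{th:weighted} and $\chi\le\rho$.

If $f=-Vy$ with bounded $V\ge0$, then $u\ge0$. Indeed, Lemma \ref{lm:kato} gives $|u|+G(V|u|)\le R\lambda=u+G(Vu)$, so $|u|\le u$. Take $V_n=n\one_{\{\rho_n<\chi_n\}}$, and let $u_n$ be the corresponding solution. By (\ref{eq:penal}), $\eta_n+V_n\rho_n=V_n\chi$. Hence
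\[
\int_Q\rho_n\,d\lambda=(R\lambda,\eta_n)=(u_n,\eta_n)+(V_nu_n,\rho_n)=(V_nu_n,\chi).
\]
Letting $n\to\infty$ proves (\ref{eq:optimal}) and the second assertion.

Suppose $\|\lambda\|_\rho=\infty$. Choose $n_j$ with $(V_{n_j}u_{n_j},\chi)\ge2^j$, and put
\[
u=\sum_{j\ge1}2^{-j}u_{n_j},\qquad g=\sum_{j\ge1}2^{-j}V_{n_j}u_{n_j}.
\]
Then $u+Gg=R\lambda$, $(g,\chi)=\infty$, and $g=0$ on $\{u=0\}$. If $Z\subset\{g=\infty\}$ has finite measure, then $G\one_Z=0$ because $Gg<\infty$. As $G$ is injective on $\HH$, $Z$ is null. So we may take finite nonnegative Borel versions of $u$ and $g$. Define
\[
f(z,y)=-g(z)\,T_1\big(y/u(z)\big)\ \text{ if }u(z)>0,\qquad f(z,y)=0\ \text{ if }u(z)=0 .
\]
Since $|f|\le g$, (H4) follows from (P3). Thus $f\in\mathcal A$. As $f_u=-g$, the function $u$ is the solution with datum $\lambda$.
\end{proof}

\subsection{Solutions in the sense of duality}

From now on $\chi=1$, $\rho$ is the weight of $1$, and $\kappa=\|\rho\|_{L^\infty(Q)}\in[1,\infty]$.

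\begin{definition}[\cite{K}]
Assume $(\Delta)$ and let $\lambda\in\MM_{0,b}$. A measurable $u$ solves (\ref{eq:main}) \emph{in the sense of duality} if $f_u\in L^1(Q)$ and $u$ solves the linear problem with datum $\lambda+f_u$ in the sense of duality.
\end{definition}

By Section \ref{sec:linear}, this means that $u$ is a solution and $f_u\in L^1(Q)$. The assumption $f(\cdot,0)\in L^1(Q)$ made below is implicit in \cite[Theorem 5.11]{K}. It is needed already when $f$ does not depend on $u$.

\begin{theorem}\label{th:main}
The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $\kappa<\infty$.
\item There is $C<\infty$ such that $\|g_1\|_{L^1}\le C\|g_2\|_{L^1}$ whenever $g_1,g_2\in\HH^+$ and $Gg_1\le Gg_2$.
\item Condition $(\Delta)$ holds, and {\rm(\ref{eq:main})} has a unique solution in the sense of duality for all $\varphi\in L^1(E;m)$, all $\mu\in\MM_{0,b}$ and all $f$ satisfying {\rm(H1), (H2), (H4)} with $f(\cdot,0)\in L^1(Q)$.
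\item For $\varphi=0$, every nonnegative $\mu\in L^1(Q)$ and every $f\in\mathcal A$, problem {\rm(\ref{eq:main})} has a solution with $f_u\in L^1(Q)$.
\end{enumerate}
In this case the least constant in {\rm(ii)} is $\kappa$. The solution in {\rm(iii)} satisfies $T_k(u)\in\FF$ for $k>0$, and with $\Lambda=\kappa(\|\mu\|_{TV}+\|\varphi\|_{L^1}+\|f(\cdot,0)\|_{L^1})$,
\[
\|f_u\|_{L^1}\le2e^{\ell T}\Lambda,\qquad\esssup_{0<t<T}\|u(t)\|_{L^1}\le e^{\ell T}\Lambda,\qquad\BB(T_k(u),T_k(u))\le2ke^{\ell T}\Lambda .
\]
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(iii). By (\ref{eq:time}), $\hat G1\le T\kappa$, which gives $(\Delta)$. By (P1), $\rho_n\le\kappa$ q.e., so $\|\lambda\|_\rho\le\kappa\|\lambda\|_{TV}$ for $\lambda\in\MM_{0,b}$. Since $\rho\ge1$, Theorem \ref{th:weighted} gives (iii) and the estimates.

(iii)$\Rightarrow$(iv) is immediate.

(iv)$\Rightarrow$(i). Each nonnegative $g\in L^1(Q)$ belongs to $\RR$. By uniqueness and the last assertion of Theorem \ref{th:optimal}, $(g,\rho)<\infty$. As this holds for every such $g$, $\rho$ is essentially bounded.

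(i)$\Rightarrow$(ii). We have $(g_1,\rho_n)=(Gg_1,\eta_n)\le(Gg_2,\eta_n)=(g_2,\rho_n)$. Hence $\|g_1\|_{L^1}\le(g_1,\rho)\le\kappa\|g_2\|_{L^1}$.

(ii)$\Rightarrow$(i). Let $g\in\HH^+\cap L^1(Q)$, let $V\ge0$ be bounded, and let $u$ be the solution with $f=-Vy$ and datum $g$. Then $0\le u\le Gg$, so $Vu\in\HH^+$ and $G(Vu)\le Gg$. Thus $\|Vu\|_{L^1}\le C\|g\|_{L^1}$. By Theorem \ref{th:optimal}, $(g,\rho)\le C\|g\|_{L^1}$, and so $\kappa\le C$.
\end{proof}

By Remark \ref{rm:weight}(a), the theorem contains \cite[Theorem 5.11]{K}. The next example shows that (i) does not follow from $(\Delta)$, nor from the boundedness of $G$ on $L^1(Q)$.

\begin{example}\label{ex:chain}
Let $E=\{1,2,\dots\}\times\{0,1\}$ and $m(\{(j,i)\})=8^{-j}$. Let $F$ consist of the functions with $\|v\|_*^2:=\sum_{j,i}4^{-j}v(j,i)^2<\infty$. For all $t$ put
\[
B^{(t)}(v,w)=\sum_{j,i}4^{-j}\Big(v(j,i)-\frac14v(j+1,0)\Big)w(j,i).
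\]
By the Cauchy-Schwarz inequality, the terms containing $v(j+1,0)$ contribute at most $2^{-1/2}\|v\|_*\|w\|_*$. So (\ref{eq:coercive}) holds for a multiple of $\|\cdot\|_*$. Regularity and (\ref{eq:markov}) are clear. With $v(0,\cdot)=0$, the adjoint operator is
\[
\hat Lv(j,1)=-2^jv(j,1),\qquad\hat Lv(j,0)=2^j\big(v(j-1,0)+v(j-1,1)-v(j,0)\big).
\]
The function $h(j,1)=2^{-j}$, $h(j,0)=2-3\cdot2^{-j}$ belongs to $F$ and solves $-\hat Lh=1$. Hence $\hat G1(t)=h-e^{t\hat L}h\le2$. Thus $(\Delta)$ holds, and $\|R\lambda\|_{L^1}\le2\|\lambda\|_{TV}$ for $\lambda\in\MM_{0,b}$.

Suppose that $\kappa<\infty$, and put $I_j=\int_0^T\rho(t,j,0)\,dt\le\kappa T$. Integrate the inequality $\rho_n'\ge\hat L\rho_n$ at the point $(j,0)$ over $(0,T)$, and let $n\to\infty$. Since $\rho\ge1$, we get $2^{-j}\kappa\ge I_{j-1}+T-I_j$ for $j\ge2$. So $I_j\to\infty$, a contradiction. By Theorem \ref{th:main}, there are $\mu\in L^1(Q)$ and $f\in\mathcal A$ for which (\ref{eq:main}) with $\varphi=0$ has no solution in the sense of duality.
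\end{example}

\section{Semi-Dirichlet forms with bounded weight}

\subsection{A general criterion}

Put $s_j=4^{-j}$ and $F_j=\{w\in F:w\ge0,\ m(w>0)\le s_j\}$ for $j\ge0$. Consider the following conditions, in which $\tau_j,\omega_j>0$ do not depend on $t$.
\begin{enumerate}
\item[(C1)] $\|w\|_H^2\le\tau_j\|w\|_F^2$ for $w\in F_j$.
\item[(C2)] If $v\in F$, $k>0$ and $w=(v-k)^+\in F_j$, then $B^{(t)}(w,v\wedge k)\ge-k\omega_j\sqrt{s_j}\,\|w\|_F$.
\item[(C3)] There is a countable set $\Xi\subset F_0$ of functions $\xi\le1$ such that the sets $\{\xi=1\}$ cover $E$, and $B^{(t)}(w,\xi)\le\omega_j\sqrt{s_j}\,\|w\|_F$ for $w\in F_j$, $\xi\in\Xi$.
\end{enumerate}
Condition (C1) is a Faber-Krahn inequality, and (C2) measures the failure of the dual Markov property on small sets. Condition (C3) serves to localize the problem.

\begin{theorem}\label{th:criterion}
If {\rm(C1)--(C3)} hold and $\sum_j\omega_j\sqrt{\tau_j}<\infty$, then $\kappa<\infty$.
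\end{theorem}
\begin{proof}
Put $\varepsilon_j=2e^{c_0T}\omega_j\sqrt{\tau\wedge\tau_j}$. By dominated convergence we can fix $\tau>0$ so small that $\prod_j(1+\varepsilon_j)\le5/4$. Fix $n$ and write $v=\rho_n$. Let $I=[t_0,t_1]\subset[0,T]$ have length at most $\tau$, and suppose that $v(t_0)\le k_*$, where $k_*\ge1$. We shall prove that
\begin{equation}\label{eq:step}
v(t)\le\tfrac52k_*,\qquad t\in I.
\end{equation}
Since $v(0)=0$, this gives $\kappa\le(5/2)^{\lceil T/\tau\rceil}$.

Fix $M\ge0$ and $\xi\in\Xi$. For $k\ge k_*$ put $w_k=(v+M\xi-k-M)^+$. This function vanishes at time $t_0$ and on $\{v\le1\}$. In particular $\eta_nw_k=0$. Suppose that $w_k(t)\in F_j$ for all $t\in I$, and let $y(t)=\|w_k(t)\|_H^2$. Write
\[
v=w_k+(v+M\xi)\wedge(k+M)-M\xi .
\]
By (\ref{eq:chain}), (\ref{eq:penal}), (\ref{eq:coercive}), (C2) and (C3),
\[
\tfrac12y'=-B^{(t)}(w_k,v)\le-\|w_k\|_F^2+c_0y+(k+2M)\omega_j\sqrt{s_j}\,\|w_k\|_F .
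\]
Young's inequality and (C1) give $y'+y/\tau_j\le2c_0y+(k+2M)^2\omega_j^2s_j$. As $y(t_0)=0$,
\[
y(t)\le e^{2c_0T}(\tau\wedge\tau_j)(k+2M)^2\omega_j^2s_j=\varepsilon_j^2(k+2M)^2s_{j+1},\qquad t\in I.
\]
By Chebyshev's inequality, $w_{k'}(t)\in F_{j+1}$ for all $t\in I$, where $k'+2M=(1+\varepsilon_j)(k+2M)$. If we start at $j=0$ and repeat this step, all the levels stay below $\frac54(k+2M)-2M$. We have thus proved the implication
\begin{equation}\label{eq:implication}
w_k(t)\in F_0\ \text{ for all }t\in I\quad\Longrightarrow\quad v(t)\le\tfrac54k+\tfrac12M+M(1-\xi)\ \text{ for all }t\in I.
\end{equation}

First take $M=0$. Since $v\in C([0,T];H)$, the premise of (\ref{eq:implication}) holds for large $k$. Hence $M_*=\sup_{t\in I}\|v(t)\|_{L^\infty}$ is finite. Now take $M=M_*$ and $k=k_*$. Then $w_k$ vanishes on $\{\xi=0\}$, so the premise holds for every $\xi\in\Xi$. The sets $\{\xi=1\}$ cover $E$, and therefore $M_*\le\frac54k_*+\frac12M_*$. This is (\ref{eq:step}).
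\end{proof}

\subsection{Diffusion and jump operators}

Let $E=\BR^d$ with Lebesgue measure. We are given a symmetric matrix $a(t,x)$, a vector $b(t,x)$ and a kernel $J(t,x,y)\ge0$, all measurable. Write $J=J_s+J_a$, with $J_s$ symmetric and $J_a$ antisymmetric in $(x,y)$. We assume that either $a$ is bounded and uniformly elliptic, or $a=0$ and $b=0$. We also assume that $J_s(t,\cdot)$ is comparable to $J_s(0,\cdot)$ uniformly in $t$, and that
\begin{equation}\label{eq:levy}
\sup_{t,x}\int_{\BR^d}(1\wedge|x-y|^2)J_s(t,x,y)\,dy<\infty .
\end{equation}
Put $Dv(x,y)=v(x)-v(y)$ and
\begin{align*}
\DD^{(t)}(v,w)&=\int a\nabla v\cdot\nabla w\,dx+\frac12\iint Dv\,Dw\,J_s\,dx\,dy,\\
B^{(t)}(v,w)&=\DD^{(t)}(v,w)+\int(b\cdot\nabla v)w\,dx+\frac12\iint Dv\,(w(x)+w(y))\,J_a\,dx\,dy .
\end{align*}
Formally,
\[
L_tv=\operatorname{div}(a\nabla v)-b\cdot\nabla v+\text{p.v.}\!\int(v(y)-v(x))J(t,x,y)\,dy .
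\]
Let $F$ be the closure of $C_c^\infty(\BR^d)$ for the norm $(\DD^{(0)}(w,w)+\|w\|_H^2)^{1/2}$. Let $N$ be given by (\ref{eq:N}), and let $N(t,\cdot)^*$ be its decreasing rearrangement. Our last assumption is that, for some $p\in(2,\infty)$ and some nonincreasing $\theta\in L^p(0,1)$,
\begin{equation}\label{eq:sobolev}
\|w\|_{L^{2p/(p-2)}}\le C\|w\|_F\quad(w\in F),\qquad N(t,\cdot)^*\le\theta\ \text{ on }(0,1]\quad(t\in\BR).
\end{equation}

These forms satisfy the assumptions of Section \ref{sec:pre}. Indeed, the Cauchy-Schwarz inequality gives $|(B^{(t)}-\DD^{(t)})(v,w)|\le C\|v\|_F\|Nw\|_H$. For $r\ge\theta(1)$ we have $\int_{\{N>r\}}N^p\,dx\le\int_{\{\theta>r\}}\theta^p\,ds$, which tends to $0$ as $r\to\infty$. By H\"older's inequality, $\|Nw\|_H\le\varepsilon\|w\|_F+C_\varepsilon\|w\|_H$ for each $\varepsilon>0$. So (\ref{eq:coercive}) holds for a multiple of the norm. The total jump part of $B^{(t)}(v,w)$ is
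\begin{equation}\label{eq:jump}
\frac12\iint Dv(x,y)\big(w(x)J(t,x,y)-w(y)J(t,y,x)\big)\,dx\,dy .
\end{equation}
For the pair $(v\wedge k,(v-k)^+)$ this integrand is nonnegative and the local terms vanish. This gives (\ref{eq:markov}). The same holds for the restrictions of the forms to the closure $F_O$ of $C_c^\infty(O)$, where $O\subset\BR^d$ is open. These restrictions describe the Dirichlet problem in $O$.

\begin{theorem}\label{th:concrete}
If $\theta$ satisfies {\rm(\ref{eq:lorentz})}, in particular if $N$ is bounded, then $\kappa<\infty$. The same bound for the weight holds for the Dirichlet problem in every open set $O\subset\BR^d$. Thus all the conclusions of Theorem \ref{th:main} hold in these cases.
\end{theorem}
\begin{proof}
By (\ref{eq:sobolev}) and H\"older's inequality, (C1) holds with $\tau_j=Cs_j^{2/p}$. Let $w\in F_j$ and $U=\{w>0\}$. Then $Dw$ vanishes unless $x\in U$ or $y\in U$, and in the elliptic case $\nabla w=0$ a.e.\ outside $U$. Hence
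\begin{equation}\label{eq:defect}
\int|b||\nabla w|\,dx+\iint|Dw||J_a|\,dx\,dy\le C\|w\|_F\|N(t,\cdot)\|_{L^2(U)}\le C\|w\|_F\|\theta\|_{L^2(0,s_j)} .
\end{equation}

Suppose that $w=(v-k)^+$, and write $v\wedge k=k-z$ with $z=(k-v)^+$. Since $wz=0$, the integrand in (\ref{eq:jump}) for the pair $(w,v\wedge k)$ equals
\[
2k\,Dw\,J_a+w(y)z(x)J(t,x,y)+w(x)z(y)J(t,y,x)\ge2k\,Dw\,J_a .
\]
The local part of $B^{(t)}(w,v\wedge k)$ is $k\int b\cdot\nabla w\,dx$. So (\ref{eq:defect}) gives (C2) with
\[
\omega_j=C\big(1+s_j^{-1/2}\|\theta\|_{L^2(0,s_j)}\big).
\]

Fix a smooth function with values in $[0,1]$, equal to $1$ near the origin and supported in a ball of volume $1$. Let $\Xi$ consist of its translates by rational vectors. By (\ref{eq:levy}) and the Cauchy-Schwarz inequality, $|\DD^{(t)}(w,\xi)|\le C\sqrt{s_j}\|w\|_F$. The other terms of $B^{(t)}(w,\xi)$ are bounded by (\ref{eq:defect}). Enlarging $C$ in $\omega_j$, we get (C3).

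Finally, $\|\theta\|_{L^2(0,s_j)}\le\sum_{i\ge j}s_i^{1/2}\theta(s_{i+1})$. Since $p>2$,
\[
\sum_j\omega_j\sqrt{\tau_j}\le C+C\sum_is_i^{1/2}\theta(s_{i+1})\sum_{j\le i}s_j^{1/p-1/2}\le C+C\sum_is_i^{1/p}\theta(s_{i+1}).
\]
The last sum is finite by (\ref{eq:lorentz}), so Theorem \ref{th:criterion} applies.

The process of the forms on $F_O$ is obtained by killing $\mathbf X$ when its space coordinate leaves $O$. Its resolvent is dominated by $G_\beta$, and by duality its adjoint resolvent is dominated by $\hat G_\beta$. The restriction of $\rho$ to $(0,T]\times O$ therefore satisfies (\ref{eq:super}) for the Dirichlet problem. By minimality it dominates the weight of that problem.
\end{proof}

Condition (\ref{eq:lorentz}) cannot be relaxed, either for diffusions or for jump operators.

\begin{theorem}\label{th:sharp}
Let $0<\sigma\le2$, $\sigma<d$ and $p=2d/\sigma$. Let $\theta\in L^p(0,1)$ be nonnegative and nonincreasing, and suppose that {\rm(\ref{eq:lorentz})} fails. Then there is a time independent form of the above type, satisfying {\rm(\ref{eq:sobolev})}, for which $\DD$ is the form of $(-\Delta)^{\sigma/2}$ and $\kappa=\infty$. In particular, statements {\rm(iii)} and {\rm(iv)} of Theorem \ref{th:main} fail for it.
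\end{theorem}
\begin{proof}
We first construct an unbounded $h\in F=H^{\sigma/2}(\BR^d)$. We then choose the non-symmetric part so that $th\le C\rho$.

\emph{Step 1: the function $h$.} For $i\in\mathbb Z$ let $\Omega_i=\{2^{-i-1}<|x|\le2^{-i}\}$ and $\psi_i=\one_{\Omega_i}/|\Omega_i|$. Let $V_i$ be the volume of the ball of radius $2^{-i}$. The function $\theta$ is unbounded, so we can fix $i_0\ge0$ with $V_{i_0}\le1$ and $\theta(V_{i_0})\ge1$. For $i\ge i_0$ put $\epsilon_i=2^{-i\sigma/2}\theta(V_i)$. Then $\epsilon_i\ge2^{-i\sigma/2}$. The sequence $\{\epsilon_i\}$ is bounded because $\theta\in L^p$, and $\sum\epsilon_i=\infty$ because (\ref{eq:lorentz}) fails. All sums over $i$ below start at $i_0$.

Let $\Phi=c_{d,\sigma}|x|^{\sigma-d}*(\psi_1-\psi_0)$ be the Riesz potential, so that $(-\Delta)^{\sigma/2}\Phi=\psi_1-\psi_0$. The function $\psi_1-\psi_0$ is bounded, even, compactly supported and has mean zero. Its Fourier transform thus vanishes to second order at the origin, and $\Phi\in H^\sigma(\BR^d)$. Moreover, $\Phi$ is bounded and is smooth near $0$, and
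\[
\Phi(0)>0,\qquad|\Phi(x)-\Phi(0)|\le C|x|,\qquad|\Phi(x)|\le C|x|^{\sigma-d}.
\]
Put $\Phi_i(x)=\Phi(2^ix)$. By scaling,
\begin{equation}\label{eq:scaling}
(-\Delta)^{\sigma/2}\Phi_i=2^{i(\sigma-d)}(\psi_{i+1}-\psi_i),\qquad\|\Phi_i\|_F\le C2^{i(\sigma-d)/2}.
\end{equation}
Take $\xi\in C_c^\infty(\BR^d)$ equal to $1$ on the unit ball. For a small $\delta>0$ define
\[
h=\xi+\delta\sum_i\epsilon_i\Phi_i\in F .
\]
The bounds on $\Phi$ give
\begin{equation}\label{eq:h}
\Big|h-\xi-\delta\Phi(0)\sum_{i\le n}\epsilon_i\Big|\le C\delta\quad\text{on }\Omega_n,\ n\in\mathbb Z,
\end{equation}
with $C$ independent of $n$ and $\delta$. For small $\delta$ it follows that $h\ge1/2$ on the unit ball. Also $h(x)\to\infty$ as $x\to0$.

\emph{Step 2: the form.} If $\sigma=2$, take $a=I$ and $J=0$, and define $b$ by
\[
hb=-\delta\sum_i(\epsilon_i+2^{-i})\nabla\Phi_i ,
\]
with $b=0$ outside the unit ball. By Newton's theorem, $\nabla\Phi_i$ vanishes a.e.\ outside $\Omega_i\cup\Omega_{i+1}$, and $|\nabla\Phi_i|\le C2^i$.

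If $\sigma<2$, take $a=0$ and $b=0$, and let $J_s=c|x-y|^{-d-\sigma}$ be the kernel of $(-\Delta)^{\sigma/2}$. Define $J_a$ by
\[
(h(x)+h(y))J_a(x,y)=\delta\sum_i2^{i(\sigma-d)}(\epsilon_i+2^{-i\sigma/2})\big(\psi_i(x)\psi_{i+1}(y)-\psi_{i+1}(x)\psi_i(y)\big),
\]
with $J_a=0$ where the right-hand side vanishes. On $\Omega_i\times\Omega_{i+1}$ we have $|J_a|\le C\delta\epsilon_i2^{i(d+\sigma)}$ and $J_s\ge c'2^{i(d+\sigma)}$. So $J=J_s+J_a\ge0$ for small $\delta$.

In both cases $N=0$ for $|x|>2^{-i_0}$. On $\Omega_n$, $n\ge i_0$, only the terms $i=n-1$ and $i=n$ contribute, and $N\le C\delta\,\theta(V_n)$. We fix $\delta$ so small that also $C\delta\le1$. Then $N(x)\le\theta(V_0|x|^d)$ for $|x|\le2^{-i_0}$, and (\ref{eq:sobolev}) holds.

\emph{Step 3: the weight.} Let $w\in C_c^\infty(\BR^d)$. By (\ref{eq:scaling}) and the definition of $b$ or $J_a$,
\begin{align*}
\DD(w,h)&=(w,(-\Delta)^{\sigma/2}\xi)_H+\delta\sum_i2^{i(\sigma-d)}\epsilon_i\,(w,\psi_{i+1}-\psi_i)_H,\\
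(B-\DD)(w,h)&=-\delta\sum_i2^{i(\sigma-d)}(\epsilon_i+2^{-i\sigma/2})\,(w,\psi_{i+1}-\psi_i)_H .
\end{align*}
Hence $B(w,h)=-(w,q)_H$, where
\[
q=-(-\Delta)^{\sigma/2}\xi+\delta\sum_i2^{i(\sigma/2-d)}(\psi_{i+1}-\psi_i).
\]
On $\Omega_n$, $n>i_0$, the last sum equals $c''2^{n\sigma/2}$ with a constant $c''>0$. Since $\sigma<d$, we have $q\in H$, and the identity extends to all $w\in F$. It shows that $th=\hat G(h-tq)$.

By (\ref{eq:h}), on $\Omega_n$ with $n>i_0$ we have, for $0<t\le T$,
\[
h-tq\le C(1+n)-c''\delta\,t\,2^{n\sigma/2}\le\sup_{y>0}\,(Cy-c''\delta\,ty^3)\le Ct^{-1/2}.
\]
Here we used $1+n\le C2^{n\sigma/6}$. On the rest of $\BR^d$ the functions $h$ and $q$ are bounded, so the same estimate holds there. By $\rho\ge1$ and (\ref{eq:time}),
\[
th\le C\hat G(t^{-1/2}\rho)\le2C\sqrt T\,\rho .
\]
Since $h$ is essentially unbounded, $\kappa=\infty$.
\end{proof}

We finish with the two model operators of \cite{K}.

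\begin{example}
Let $L_t=\operatorname{div}(a\nabla)-b\cdot\nabla$ with $a$ measurable, bounded and uniformly elliptic. Then the Sobolev inequality in (\ref{eq:sobolev}) holds with $p=d$ if $d\ge3$, and with any $p>2$ if $d\le2$. So the conclusions of Theorem \ref{th:main} hold in every open set, for every bounded measurable drift. For $d\ge3$ they hold more generally if $|b(t,x)|\le b_0(x)$ with $b_0\in L^{d,1}+L^\infty$. No condition on $\operatorname{div}b$ is needed. This covers \cite[Example 3.8]{K}, for which only $(\Delta)$ was obtained there.
\end{example}

\begin{example}\label{ex:variable}
Let $L$ have the symbol $-|\xi|^{\alpha(x)}$, where $0<\alpha_1\le\alpha(x)\le\alpha_2<2$. Its kernel is $J(x,y)=c(\alpha(x))|x-y|^{-d-\alpha(x)}$, with $c$ smooth and positive on $(0,2)$. Let $\varpi$ be the modulus of continuity of $\alpha$, and assume the condition of \cite[Proposition 3.1]{SW}:
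\begin{equation}\label{eq:SW}
\int_0^1\frac{(\varpi(r)|\log r|)^2}{r^{1+\alpha_2}}\,dr<\infty .
\end{equation}
We recall why $N$ is then bounded. Put $r=|x-y|$ and $\bar\alpha=\alpha(x)\vee\alpha(y)$. For $r\le1$, $J_s$ is comparable to $r^{-d-\bar\alpha}$, and the mean value theorem gives $|J_a|\le C\varpi(r)(1+|\log r|)r^{-d-\bar\alpha}$. Hence
\[
J_a^2/J_s\le C\varpi(r)^2(1+|\log r|)^2r^{-d-\alpha_2},\qquad r\le1 .
\]
For $r>1$ we have $J_a^2/J_s\le J_s\le Cr^{-d-\alpha_1}$. So $N$ is bounded and (\ref{eq:levy}) holds. Moreover $F$ embeds in $H^{\alpha_1/2}(\BR^d)$, which gives (\ref{eq:sobolev}) for $p>2\vee(2d/\alpha_1)$.

By Theorem \ref{th:concrete}, problem (\ref{eq:main}) has a unique solution in the sense of duality for all data as in Theorem \ref{th:main}(iii), and the estimates of that theorem hold. In \cite[Example 5.12]{K} this required $\alpha\in C_b^2(\BR^d)$ in addition to (\ref{eq:SW}). Here it is enough, for instance, that $\alpha$ be H\"older continuous of some order greater than $\alpha_2/2$.
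\end{example}

\end{document}
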